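\documentclass[a4paper,leqno,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcounter{NNN}[section]
\renewcommand{\theNNN}{\thesection.\arabic{NNN}}
\newcommand{\nn}{\vskip 2mm\refstepcounter{NNN}\noindent{\bf\theNNN. }}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Rea}{{\rm Re}\,}
\newcommand{\pf}{\vskip 2mm\noindent{\bf Proof. }}
\newcommand{\eop}{\hfill$\Box$\vskip 2mm}

\begin{document}
\thispagestyle{empty}

\noindent{\bf\Large Green functions of Hecke correspondences\\[1mm] and the height of the modular polynomials}\\[.5cm]
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In 1984 Cohen determined the height of the modular polynomial $\Phi_N$ up to a term of the size of its degree. We determine this term, with a power saving error. Its coefficient $11.8538\ldots$ is built from the number $\zeta'(-1)/\zeta(-1)+1/2$, which governs Kudla's conjecture for the product of two modular curves.

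We also prove that $h(\Phi_\ell)<6\ell\log\ell+12\ell$ for every prime $\ell>3607$. Br\"oker and Sutherland conjectured this bound for all primes $\ell>30$ and checked it up to $3607$, so their conjecture follows. Finally, we show that square root cancellation in our pointwise estimate for $\Phi_N$ is equivalent to the Ramanujan--Petersson conjecture for Maass forms of level one. The proofs integrate a Green function of the Hecke correspondence over products of small circles and arcs.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X=X(1)\times X(1)$ be the product of two modular curves over $\Z$, and let $T_N\subset X$ be the correspondence of cyclic isogenies of degree $N$. Berndt and K\"uhn \cite{BK} add the Faltings height of a Hecke correspondence to the integral of Kudla's Green function, and they obtain a Fourier coefficient of the derivative of an Eisenstein series. We use heights and Green function integrals in a similar way to measure the equation of $T_N$. This is the modular polynomial $\Phi_N=\sum c_{mn}t_1^mt_2^n\in\Z[t_1,t_2]$, defined by
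\begin{align*}
\Phi_N(t,j(z))&=\prod_{\gamma\in R_N}\big(t-j(\gamma z)\big),\\
R_N&=\Big\{\begin{pmatrix}a&b\\0&d\end{pmatrix}:\ ad=N,\ 0\le b<d,\ (a,b,d)=1\Big\}.
\end{align*}
It has degree $\psi(N)=N\prod_{p\mid N}(1+1/p)$ in each variable, and its height is $h(\Phi_N)=\log\max|c_{mn}|$. For $z=u+iy$ we put
\begin{align*}
g(j(z))&=-\log\big(|\Delta(z)|(4\pi y)^6\big),&
\kappa&=12\Big(\frac{\zeta'(-1)}{\zeta(-1)}+\frac12\Big),\\
\lambda_N&=\sum_{p^n\| N}\frac{p^n-1}{p^{n-1}(p^2-1)}\log p,&
\beta(N)&=\sqrt N\sum_{ad=N}(a/d)^{7/64}.
\end{align*}
Note that $\beta(N)\ll_\varepsilon N^{39/64+\varepsilon}$.\\

\noindent{\bf Main Theorem.} \emph{{\rm(i)} For all $N\ge1$ one has}
\begin{equation}\label{main}
h(\Phi_N)=\psi(N)\big(6\log N-12\lambda_N+C\big)+O\big(\beta(N)\log 2N\big),
\end{equation}
\emph{with an absolute implied constant and}
\[
C=\kappa+2g(-1)=11.8538\ldots
\]
\emph{{\rm(ii)} For every prime $\ell>3607$ one has}
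\begin{equation}\label{bs}
h(\Phi_\ell)<6\ell\log\ell+12\ell .
\end{equation}

Cohen \cite{Co} proved \eqref{main} with $O(1)$ in place of $C$, and Autissier \cite{Au} treated the heights of $T_N$ by Arakelov theory. Explicit bounds for Cohen's $O(1)$ are due to Br\"oker and Sutherland \cite{BS} for primes, where they obtain \eqref{bs} with $18$ in place of $12$. For general $N$ see Breuer and Pazuki \cite{BP} and Breuer, Gij\'on G\'omez and Pazuki \cite{BGP}.

Br\"oker and Sutherland also computed $h(\Phi_\ell)$ for all primes $\ell\le3607$. They found that \eqref{bs} holds for $30<\ell\le3607$ and conjectured that it holds for all $\ell>30$. They conjectured further that $(h(\Phi_\ell)-6\ell\log\ell)/\ell$ has lower limit greater than $11.8$. With their table we get both statements.\\

\noindent{\bf Corollary.} \emph{The bound \eqref{bs} holds for all primes $\ell>30$, and $(h(\Phi_\ell)-6\ell\log\ell)/\ell$ tends to $C$.}\\

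We now describe the steps of the proof. Identify $\SL_2(\Z)\backslash\mathbb H$ with $\C$ by $j$, and let $d\mu=(3/\pi)\,du\,dy/y^2$. The starting point is Rohrlich's modular Jensen formula \cite{Ro}, applied to the form $(j-t_0)\Delta$. It is the analytic content of the formula of Bost and K\"uhn \cite{Ku} for the self-intersection of the bundle of modular forms.\\

\noindent{\bf Proposition.} \emph{For every $t_0\in\C$,}
\begin{equation}\label{rohr}
\int\big(\log|t-t_0|-g(t)\big)\,d\mu(t)=g(t_0)+\kappa .
\end{equation}

So the Green function
\[
G(t_1,t_2)=-\log|t_1-t_2|+g(t_1)+g(t_2)+\kappa
\]
of the diagonal has mean zero in each variable. The same holds for the Green function $G_N(t,j(z))=\sum_{\gamma\in R_N}G(t,j(\gamma z))$ of $T_N$. The computation that gives the Faltings height of $T_N$ (see \cite{Au}, \cite{BKK}) also gives the following identity.\\

\noindent{\bf Theorem A.} \emph{With $A_N=6\log N-12\lambda_N+\kappa$ one has}
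\[
\log|\Phi_N(t_1,t_2)|=\psi(N)\big(A_N+g(t_1)+g(t_2)\big)-G_N(t_1,t_2).
\]

It remains to control $G_N$. Let $\mathcal M$ be the set of compactly supported probability measures on $\C$ with continuous logarithmic potential. For $\nu\in\mathcal M$ put
\begin{equation}\label{energy}
\mathcal E(\nu)=\iint G\,d\nu\,d\nu=-\iint\log|t-t'|\,d\nu\,d\nu+2\int g\,d\nu+\kappa .
\end{equation}

\noindent{\bf Theorem B.} \emph{For $\nu_1,\nu_2\in\mathcal M$ one has}
\[
\Big|\iint G_N\,d\nu_1\,d\nu_2\Big|\le\beta(N)\,\mathcal E(\nu_1)^{1/2}\mathcal E(\nu_2)^{1/2}.
\]

This combines the spectral treatment of Hecke points of Clozel and Ullmo \cite{CU} with the use of energies of small circles, as in Favre and Rivera-Letelier \cite{FR}. Theorems A and B give part (i), because $\log|\Phi_N|$ is subharmonic in each variable. For (ii), Theorem B is too weak near $\ell=3607$. However, for a circle around $j=0$ most of the energy comes from the Eisenstein series, and on most of that part we can evaluate the Hecke operator (Section \ref{circle}).

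\nn{\bf Remark.} We prove no new case of Kudla's conjectures themselves. The results concern the size of the equations of the special cycles. Besides standard constants, the proof of (ii) uses the first two zeros of $\zeta(s)$ and the first five zeros of $L(s,\chi_{-3})$. The range $30<\ell\le3607$ of the Corollary rests entirely on \cite{BS}.

\section{The Green function of $T_N$}

{\bf Proof of Theorem A.} The product $\prod_{\gamma\in R_N}\Delta(\gamma z)$ is a modular form of weight $12\psi(N)$ without zeros in $\mathbb H$. Its leading coefficient is a root of unity. Hence its absolute value is $|\Delta(z)|^{\psi(N)}$, and
\[
\sum_{\gamma\in R_N}g(j(\gamma z))=\psi(N)g(j(z))+6\sum_{\gamma\in R_N}\log(d/a).
\]
For $N=p^n$ and $0<i<n$ there are $p^i-p^{i-1}$ matrices with $d=p^i$, and there is one with $d=1$. So
\[
\sum_{\gamma\in R_N}\log a=(1+p+\dots+p^{n-1})\log p=\psi(N)\lambda_N .
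\]
The mean of $\log a$ over $R_N$ is an additive function of $N$. Therefore $\sum\log(d/a)=\psi(N)(\log N-2\lambda_N)$ for all $N$. Now sum the definition of $G(t_1,j(\gamma z))$ over $\gamma$.\eop

\nn{\bf Lemma.}\label{holder} \emph{One has $g(t)\le\log(1+|t|)+O(1)$. If $\delta\le1/2$ and $|t'-t|\le\delta(1+|t|)$, then $g(t')-g(t)=O(\delta^{1/3})$.}

\pf The function $g\circ j$ is smooth, and $j$ has ramification index at most $3$. This settles the case of bounded $t$. For large $t$, the parameter $q=1/t+\dots$ is holomorphic in $1/t$, and $g=-\log|\Delta|-6\log(-2\log|q|)$. So $g\le\log|t|+O(1)$, and the gradient of $g$ is $O(1/|t|)$.\eop

Near $t=0$ we need precise values. Put $\omega=e^{2\pi i/3}$ and $w=(z-\omega)/(z-\bar\omega)$. The different $\SL_2(\Z)$-translates of $\omega$ have hyperbolic distance at least $\log3$ from each other. Hence $j$ is a univalent function of $w^3$ for $|w|<2-\sqrt3$. On this disc the function
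\[
H=g+6\log(1-|w|^2)=-\log|\Delta(z)(z-\bar\omega)^{12}|+{\rm const}
\]
is harmonic. Let
\[
B=\Big(\frac{\pi}{\sqrt3\,\Gamma(1/3)^2}\Big)^6=0.00026060\ldots
\]

\nn{\bf Lemma.}\label{local} \emph{{\rm(a)} As $w\to0$ one has $|j|\sim(|w|^2/B)^{3/2}$. Moreover $g(0)=3\log(192B)$, and so $\kappa+2g(0)=11.850585\ldots$}

\emph{{\rm(b)} For $|t|=1$ one has $|w|^2<0.000261$ and $H(t)<g(0)+0.000073$.}

\emph{{\rm(c)} The maximum of $g$ on $|t|=1$ is attained at $t=-1$, and $\kappa+2g(-1)=11.8538\ldots$}\\

The proof is in Appendix \ref{appA}. The behaviour of $g$ near the unit circle was studied before by Burgos Gil, Menares and Rivera-Letelier \cite{BMR}.

\section{Green function integrals}

Let $L^2_0$ be the space of functions of mean zero in $L^2(\mu)$. The Laplacian $D=-y^2(\partial_u^2+\partial_y^2)$ has a bounded inverse on it. It commutes with the self-adjoint operator $T_Nf(z)=\sum_{\gamma\in R_N}f(\gamma z)$. We write $E(z,s)=\sum_{\Gamma_\infty\backslash\SL_2(\Z)}({\rm Im}\,\gamma z)^s$ and use the spectral decomposition as in \cite{Iw}.

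\nn{\bf Lemma.}\label{norm} \emph{The norm of $T_N$ on $L^2_0$ is at most $\beta(N)$.}

\pf It suffices to treat $N=p^n$. On an eigenform with Satake parameters $\alpha^{\pm1}$ the eigenvalue is
\[
p^{n/2}\Big(\alpha^n+\alpha^{-n}+(1-1/p)\sum_{0<i<n}\alpha^{n-2i}\Big).
\]
For unitary Eisenstein series $|\alpha|=1$. For cusp forms $|\alpha|^{\pm1}\le p^{7/64}$ by Kim and Sarnak \cite{KS}.\eop

Theorem B follows from this lemma and the next statement.

\nn{\bf Theorem.}\label{vec} \emph{There are real functions $v_\nu\in L^2_0$, for $\nu\in\mathcal M$, such that}
\[
\iint G_N\,d\nu_1\,d\nu_2=\langle T_Nv_{\nu_1},v_{\nu_2}\rangle
\]
\emph{for all $N$. In particular $\|v_\nu\|^2=\mathcal E(\nu)$. The continuous part of the spectral measure of $v_\nu$ is}
\begin{equation}\label{dens}
\frac12\,\Big|\int E(\,\cdot\,,\tfrac12+i\tau)\,d\nu\Big|^2\frac{d\tau}{1/4+\tau^2},\qquad\tau\in\mathbb R .
\end{equation}

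\pf Put $U_\nu=\int G(t,\cdot\,)\,d\nu(t)$. Suppose first that $\nu=\varphi\mu$ with $\varphi$ bounded. The function $U_\nu$ is $O(\log y)$ in the cusp and has mean zero by \eqref{rohr}. Since $D(g\circ j)=-6$, it satisfies $DU_\nu=6(\varphi-1)$ as a distribution. A square integrable harmonic function is constant, so $U_\nu=6D^{-1}(\varphi-1)$.

Define $v_\nu=\sqrt6\,D^{-1/2}(\varphi-1)$. Then
\[
\iint G_N\,d\nu_1\,d\nu_2=\int T_NU_{\nu_1}\,d\nu_2=6\langle T_ND^{-1}(\varphi_1-1),\varphi_2-1\rangle=\langle T_Nv_{\nu_1},v_{\nu_2}\rangle .
\]
With respect to $du\,dy/y^2$ the Plancherel measure on the continuous spectrum is $d\tau/4\pi$. This gives \eqref{dens}, the constant being $6\cdot(\pi/3)/4\pi$.

For general $\nu\in\mathcal M$ let $\nu_\varepsilon$ be its convolution in $\C$ with a smooth bump of radius $\varepsilon$. This measure has bounded density with respect to $\mu$. As the potential of $\nu$ is continuous, $U_{\nu_\varepsilon}\to U_\nu$ locally uniformly. Hence
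\[
\|v_{\nu_\varepsilon}-v_{\nu_{\varepsilon'}}\|^2=\int(U_{\nu_\varepsilon}-U_{\nu_{\varepsilon'}})\,d(\nu_\varepsilon-\nu_{\varepsilon'})\longrightarrow0 .
\]
Let $v_\nu$ be the limit. All the formulae pass to the limit.\eop

\section{Integrals over a circle around $j=0$}\label{circle}

Let $\Omega\subset\C$ be the image under $j$ of the disc $|w|^2<1/200$. The coordinate $\xi=200^{3/2}w^3$ maps $\Omega$ conformally onto the unit disc. By Lemma \ref{local}(b), the circle $|t|=1$ lies in the region $|\xi|<0.012$. For $t\in\Omega$ let $\nu_t\in\mathcal M$ be the harmonic measure of $\partial\Omega$ seen from $t$, and write $v_t=v_{\nu_t}$.

\nn{\bf Lemma.}\label{circ} \emph{One has $\|v_0\|^2<7.4795$. For $|t|=1$ one has}
\[
\kappa+2\int g\,d\nu_t<11.911,\qquad\|v_t-v_0\|<0.017 .
\]

\pf Since $H$ is harmonic, $\int g\,d\nu_t=H(t)-6\log0.995$. Here $-12\log0.995=0.060150\ldots$, and Lemma \ref{local} gives the bound $11.911$.

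The function $\log|(j(\xi)-j(\xi'))/(\xi-\xi')|$ is harmonic in each variable, and $\log|\xi-\xi'|$ has mean zero on $|\xi|=|\xi'|=1$. So $\iint\log|t-t'|\,d\nu_0\,d\nu_0=\log|dj/d\xi(0)|=-\frac32\log(200B)$. By \eqref{energy},
\[
\|v_0\|^2=\kappa+2g(0)-12\log0.995+\tfrac32\log(200B)=7.47945\ldots
\]

Let $f$ be the logarithmic potential of $\nu_t-\nu_0$ and put $e=\|v_t-v_0\|$. The measure has total mass zero, so
\[
e^2=\int f\,d(\nu_t-\nu_0)=\frac1{2\pi}\int_\C|\nabla f|^2 .
\]
On $\Omega$ the function $f$ is harmonic, say $f=\Rea\sum f_n\xi^n$. The last expression for $e^2$ is at least $\frac12\sum n|f_n|^2$. The middle one equals $f(t)-f(0)$. By Cauchy--Schwarz,
\[
e^4\le\sum_{n\ge1}n|f_n|^2\sum_{n\ge1}\frac{0.012^{2n}}n\le-2e^2\log(1-0.012^2).
\]
This gives $e<0.017$.\eop

From now on let $s=\frac12+i\tau$ and $x=s(1-s)=\frac14+\tau^2$. The next lemma is proved in Appendix \ref{appB}.

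\nn{\bf Lemma.}\label{eis} \emph{For $|\tau|\le6.9$ one has}
\[
|E(\omega,s)|^2\ge\frac{12}\pi\,\frac{\tau^2}x\,e^{0.0249x}.
\]

\nn{\bf Proposition.}\label{key} \emph{Let $\ell>3607$ be a prime and $|t_1|=|t_2|=1$. Then}
\[
-\iint G_\ell\,d\nu_{t_1}\,d\nu_{t_2}\le1.777\,\beta(\ell)+0.067\sqrt\ell+6\log\ell-12 .
\]

\pf {\bf Step 1.} The measure $\nu_0$ is uniform on a hyperbolic circle around $\omega$. Its radius $R$ satisfies $\sinh^2(R/2)=1/199$. Therefore $\int E(\,\cdot\,,s)\,d\nu_0=P(1/199)E(\omega,s)$, where $P$ is the spherical function in the variable $v=\sinh^2(R/2)$. It satisfies
\[
(v(1+v)P')'=-xP,\qquad P(0)=1,\qquad|P|\le1 .
\]
Hence $P(v)\ge1-xv$.

For $|\tau|\le6.9$ we have $x<48$, and in this range
\begin{align*}
2\log(1-x/199)+0.0249x&\ge0.0148x-3.4\cdot10^{-5}x^2\\
&\ge\log(1+0.0148x).
\end{align*}
By \eqref{dens} and Lemma \ref{eis}, the spectral measure of $v_0$ is at least $W(\tau)\,d\tau$, where
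\[
W(\tau)=\frac6\pi\Big(\frac{\tau^2}{x^2}+0.0148\,\frac{\tau^2}x\Big)\quad\text{for }|\tau|\le6.9
\]
and $W=0$ elsewhere. The functions $\tau^2/x^2$ and $\tau^2/x$ have the primitives $\arctan2\tau-\tau/2x$ and $\tau-\frac12\arctan2\tau$. So
\[
\int W\,d\tau>\frac{12}\pi\,(1.42637+0.0148\cdot6.1507)>5.796 .
\]

{\bf Step 2.} On the continuous spectrum $T_\ell$ is multiplication by $2\sqrt\ell\cos(\tau L)$, where $L=\log\ell>8.19$. By residues,
\[
\int_{\mathbb R}\frac{\tau^2}{x^2}\cos(\tau L)\,d\tau=\pi(1-L/2)e^{-L/2}.
\]
The function $\tau^2/x^2$ decreases for $\tau\ge6.9$, and $\tau^2/x$ increases and is less than $1$. The second mean value theorem gives
\[
\Big|\int W\cos(\tau L)\,d\tau-6(1-L/2)e^{-L/2}\Big|\le\frac{12}\pi\cdot\frac2L\Big(\frac1{6.9^2}+0.0148\Big)<0.0335 .
\]
After subtracting $W\,d\tau$ from the spectral measure, we are left with a positive measure of mass less than $7.4795-5.796=1.6835$. To this we apply Lemma \ref{norm}, and we find
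\[
\langle T_\ell v_0,v_0\rangle\ge12-6\log\ell-0.067\sqrt\ell-1.6835\,\beta(\ell).
\]

{\bf Step 3.} By Lemmas \ref{norm} and \ref{circ},
\[
|\langle T_\ell v_{t_1},v_{t_2}\rangle-\langle T_\ell v_0,v_0\rangle|\le(2\cdot2.735\cdot0.017+0.017^2)\beta(\ell)<0.0933\,\beta(\ell).
\]
The claim now follows from Theorem \ref{vec}.\eop

\section{Proof of the Main Theorem}

We prove (i) for weighted heights. This also determines, by Legendre transform, the limit shape of the concave envelope of the numbers $\log|c_{mn}|$. For $r>0$ put $g^*(r)=\max_{|t|=r}g(t)$.

\nn{\bf Theorem.}\label{weighted} \emph{{\rm(a)} For all $t_1,t_2\in\C$, with $L_i=\log(N(2+|t_i|))$,}
\[
\log|\Phi_N(t_1,t_2)|\le\psi(N)\big(A_N+g(t_1)+g(t_2)\big)+O\big(\beta(N)\sqrt{L_1L_2}\,\big).
\]
\emph{{\rm(b)} For all $r_1,r_2>0$, with $L_i=\log2N+|\log r_i|$,}
\[
\log\max_{m,n}|c_{mn}|r_1^mr_2^n=\psi(N)\big(A_N+g^*(r_1)+g^*(r_2)\big)+O\big(\beta(N)\sqrt{L_1L_2}\,\big).
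\]
\emph{The implied constants are absolute.}

\pf By Theorem A, for $\nu_1,\nu_2\in\mathcal M$ we have
\begin{equation}\label{mean}
\iint\log|\Phi_N|\,d\nu_1\,d\nu_2=\psi(N)\Big(A_N+\int g\,d\nu_1+\int g\,d\nu_2\Big)-\iint G_N\,d\nu_1\,d\nu_2 .
\end{equation}
Let $\delta=(2N)^{-3}$, so that $\psi(N)\delta^{1/3}\ll\beta(N)$.

(a) Take for $\nu_i$ the uniform measure on the circle with centre $t_i$ and radius $\delta(1+|t_i|)$. By subharmonicity, the left side of \eqref{mean} is at least $\log|\Phi_N(t_1,t_2)|$. Lemma \ref{holder} gives $\int g\,d\nu_i=g(t_i)+O(\delta^{1/3})$ and
\[
\mathcal E(\nu_i)=-\log\big(\delta(1+|t_i|)\big)+2g(t_i)+O(1)\ll L_i .
\]
Now apply Theorem B.

(b) Let $M$ be the maximum of $|\Phi_N|$ on the torus $|t_i|=r_i$. Then
\[
\max|c_{mn}|r_1^mr_2^n\le M\le(\psi(N)+1)^2\max|c_{mn}|r_1^mr_2^n .
\]
So it suffices to estimate $\log M$, and (a) gives the upper bound.

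For the lower bound take for $\nu_i$ the uniform measure on an arc of angle $\delta$ in $|t|=r_i$ which contains a point where $g=g^*(r_i)$. The left side of \eqref{mean} is then at most $\log M$. We have $\int g\,d\nu_i=g^*(r_i)+O(\delta^{1/3})$ and
\[
\mathcal E(\nu_i)=-\log(\delta r_i)+2g^*(r_i)+O(1)\ll L_i .
\]
Apply Theorem B again.\eop

\noindent{\bf Proof of the Main Theorem.} Part (i) is Theorem \ref{weighted}(b) for $r_1=r_2=1$, together with Lemma \ref{local}(c).

For (ii), Cauchy's inequality gives a point with $|t_1|=|t_2|=1$ and $h(\Phi_\ell)\le\log|\Phi_\ell(t_1,t_2)|$. By subharmonicity this is at most the mean \eqref{mean} for the harmonic measures $\nu_{t_1},\nu_{t_2}$. We have $\psi(\ell)(6\log\ell-12\lambda_\ell)=6(\ell-1)\log\ell$. Lemma \ref{circ} and Proposition \ref{key} give
\begin{align*}
h(\Phi_\ell)&\le6(\ell-1)\log\ell+11.911(\ell+1)+1.777\,\beta(\ell)+0.067\sqrt\ell+6\log\ell-12\\
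&<6\ell\log\ell+11.911\,\ell+1.777\,\beta(\ell)+0.067\sqrt\ell .
\end{align*}
It remains to see that
\[
1.777\,\beta(\ell)+0.067\sqrt\ell\le0.089\,\ell,\qquad\text{where }\beta(\ell)=\ell^{39/64}+\ell^{25/64}.
\]
The quotient of the left side by $\ell$ is decreasing. The first prime after $3607$ is $3613$. There $\beta(\ell)<171.8$, so the left side is less than $310$, while the right side is greater than $321$.\eop

\nn{\bf Remark.} If one uses Theorem B in place of Proposition \ref{key}, the same argument gives for every $N$ the explicit bound
\[
h(\Phi_N)\le\psi(N)\big(6\log N-12\lambda_N+11.911\big)+7.58\,\beta(N).
\]

\section{Remarks on the error term}

One expects the exponent $1/2$ in place of $39/64$. We cannot prove this, and for the pointwise bound the obstacle can be identified exactly.

\nn{\bf Theorem.} \emph{The Ramanujan--Petersson conjecture holds for all Hecke--Maass cusp forms for $\SL_2(\Z)$ if and only if, for every $\varepsilon>0$, Theorem \ref{weighted}{\rm(a)} holds with $N^{1/2+\varepsilon}$ in place of $\beta(N)$ and a constant depending on $\varepsilon$.}

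\pf The conjecture allows us to replace $7/64$ by $0$ in Lemma \ref{norm}. This gives one direction.

Conversely, by Theorem A the improved bound says that $G_N\ge-c_\varepsilon N^{1/2+\varepsilon}\sqrt{L_1L_2}$. The function $\sqrt{\log(2+|t|)}$ grows like $\sqrt y$, so it is $\mu$-integrable. Since $G_N$ has mean zero, it follows that
\[
\iint|G_N|\,d\mu\,d\mu\ll_\varepsilon N^{1/2+2\varepsilon}.
\]
Let $f$ be a real Hecke--Maass cusp form of norm one, with $Df=x_ff$ and $T_Nf=e_Nf$. Then
\[
\iint G_N(t_1,t_2)f(t_1)f(t_2)\,d\mu\,d\mu=6e_N/x_f .
\]
As $f$ is bounded, $e_N\ll_{f,\varepsilon}N^{1/2+2\varepsilon}$. The full Hecke operator of index $p^n$ is $\sum_{2k\le n}T_{p^{n-2k}}$. Hence the Satake parameters of $f$ at $p$ satisfy $\sum_{i=0}^n\alpha^{n-2i}\ll p^{2n\varepsilon}$ for all $n$ and $\varepsilon$. This forces $|\alpha|=1$.\eop

\appendix

\section{Appendix: The function $g$ near $j=0$}\label{appA}

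{\bf Proof of Lemma \ref{local}. 1.} It is classical that $\eta(z)^2$ and $z\eta(z)^2$, as functions of $J=j/1728$, solve the hypergeometric equation with parameters $(\frac1{12},\frac1{12};\frac23)$. Its solutions with exponents $0$ and $1/3$ at $J=0$ are $F_1$ and $J^{1/3}F_2$, where
\[
F_1={}_2F_1(\tfrac1{12},\tfrac1{12};\tfrac23;J),\qquad F_2={}_2F_1(\tfrac5{12},\tfrac5{12};\tfrac43;J).
\]
The solutions $(z-\bar\omega)\eta^2$ and $(z-\omega)\eta^2$ are eigenvectors of the local monodromy, and only the second vanishes at $\omega$. So they are multiples of $F_1$ and of $J^{1/3}F_2$. Moreover $y$ is a constant multiple of $|z-\bar\omega|^2(1-|w|^2)$. Thus for $|t|<1728$ and some constant $B'>0$,
\begin{equation}\label{hyp}
|w|^2=B'|t|^{2/3}|F_2/F_1|^2,\qquad g(t)=g(0)-6\log\big(|F_1|^2-B'|t|^{2/3}|F_2|^2\big).
\end{equation}
In particular $H=g(0)-12\log|F_1|$.

Letting $z\to\omega$ in $(dj/dz)^6=(2\pi i)^6j^4(j-1728)^3\Delta$ gives $g(0)=3\log(192B')$. The Chowla--Selberg value $|\eta(\omega)|=3^{1/8}\Gamma(1/3)^{3/2}/2\pi$ then shows $B'=B$. Numerically $g(0)=-8.9850298\ldots$ and $\kappa=29.8206446\ldots$ This proves (a).

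{\bf 2.} The Taylor coefficients of $F_1$ and $F_2$ are positive and decreasing, and the linear ones are $1/96$ and $25/192$. For $|t|=1$ we get
\[
|F_1-1|\le\frac1{96\cdot1727},\qquad|F_2-1|\le\frac{25}{192\cdot1727}.
\]
With \eqref{hyp} this proves (b).

{\bf 3.} For $t=e^{i\phi}$ write $|F_1|^2-B|F_2|^2=p_0+2\sum_{k\ge1}p_k\cos k\phi$. The same facts about the coefficients give $p_1>0.01/1728$ and $|p_k|<0.011/1728^k$ for $k\ge1$. So $p_1>\sum_{k\ge2}k^2|p_k|$. Since $|\sin k\phi|\le k|\sin\phi|$, the series decreases on $[0,\pi]$. Hence $g$ is largest at $t=-1$, and
\[
C=\kappa+6\log(192B)-12\log\Big(F_1\big(\tfrac{-1}{1728}\big)^2-BF_2\big(\tfrac{-1}{1728}\big)^2\Big).
\]
The last bracket is $0.999727\ldots$, which gives $C=11.8538\ldots$\eop

\section{Appendix: The Eisenstein series at $\omega$}\label{appB}

{\bf Proof of Lemma \ref{eis}. 1.} Put $Z(s)=s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$. Let $\Lambda(s)$ be the multiple of $(3/\pi)^{s/2}\Gamma(\frac{s+1}2)L(s,\chi_{-3})$ with $\Lambda(1)=1$. Both functions are entire and invariant under $s\mapsto1-s$, and $Z(1)=1$, $Z(2)=\pi/3$. Up to elementary factors, $\zeta(2s)E(\omega,s)$ is the zeta function of $\mathbb Q(\omega)$. Comparing residues at $s=1$ we get
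\[
E(\omega,s)=\frac{2s-1}{s-1}\,\frac{Z(s)\Lambda(s)}{Z(2s)} .
\]
On the critical line this gives
\[
|E(\omega,s)|^2=\frac{4\tau^2}x\,Q(x),\qquad Q(x)=\frac{Z(s)^2\Lambda(s)^2}{Z(2s)Z(2-2s)} .
\]
Here $Q$ is a meromorphic function of $x=s(1-s)$, and $Q(0)=3/\pi$. It suffices to show that $Q'/Q\ge0.0249$ on $0\le x\le47.9$.

{\bf 2.} At $x=0$ we have $Q'/Q=2Z'/Z(2)-2\Lambda'/\Lambda(1)$. With Euler's constant $\gamma_0$ and Lerch's formula for $L'/L(1,\chi_{-3})$,
\begin{align*}
Z'/Z(2)&=\tfrac32-\tfrac12\log\pi-\tfrac12\gamma_0+\zeta'/\zeta(2)=0.069066\ldots,\\
\Lambda'/\Lambda(1)&=\tfrac12\gamma_0+4\log2+\tfrac72\log\pi-\log3-6\log\Gamma(\tfrac13),
\end{align*}
and the last number lies between $0.056614$ and $0.056616$. So $Q'/Q(0)>0.0249$.

{\bf 3.} Let $\rho_n$ and $\rho'_n$ be the zeros of $Z$ and of $\Lambda$ in the upper half plane, ordered by height. We use the following known values, see \cite{LM}. There are no real zeros. The zeros of $Z$ below height $25$ and those of $\Lambda$ below height $24$ are simple and lie on the critical line, with ordinates
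\[
14.1347,\ 21.0220\qquad\text{and}\qquad8.0397,\ 11.2492,\ 15.7046,\ 18.2620,\ 20.4558 .
\]
Put $a_n=\rho_n(1-\rho_n)$, $a'_n=\rho'_n(1-\rho'_n)$ and $b_n=\rho_n(2-\rho_n)/4$. Hadamard's factorization in the variable $x$ gives, for real $x$,
\[
Q(x)=\frac3\pi\prod_n\frac{|1-x/a_n|^2\,|1-x/a'_n|^2}{|1-x/b_n|^2}.
\]
With $k(c)=\Rea\dfrac1{c(c-x)}$ it follows that
\[
\frac{Q'}Q(x)-\frac{Q'}Q(0)=2x\sum_n\big(k(b_n)-k(a_n)-k(a'_n)\big).
\]
We show that the sum is positive for $0\le x\le47.9$.

{\bf 4.} We have $\sum_n\Rea(1/a'_n)=\Lambda'/\Lambda(1)$, and the first five terms contribute more than $0.03273$. The remaining $a'_n$ have $|a'_n|\ge576$ and $|\arg a'_n|\le1/24$. So $\sum_{n>5}|a'_n|^{-1}<0.024$, and
\[
\sum_n|a'_n|^{-2}<3.31\cdot10^{-4}+0.024/576<3.73\cdot10^{-4}.
\]
For $|c|\ge64.8$ one has $|k(c)|\le(64.8/|c|)^2k(64.8)$. This applies to all $a'_n$, whence
\[
\sum_nk(a'_n)<1.57\,k(64.8).
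\]
On the other hand $b_1=50.135\ldots+3.533\ldots\,i$. Put $v=\Rea b_1-x$, so that $2.2\le v\le50.2$. After clearing denominators, the inequality $k(b_1)\ge1.6\,k(64.8)$ follows from
\[
-12.3v^2+722v-963\ge0 .
\]
This holds at both ends of the interval, and so on all of it. Thus $k(b_1)>\sum_nk(a'_n)$.

{\bf 5.} Next, $|b_2|<110.8$ and $|\arg(b_2(b_2-x))|<0.14$, while $a_1>200$ and $a_2>442$. Hence
\[
k(b_2)>8\cdot10^{-5}>\frac1{200\cdot152}+\frac1{442\cdot394}>k(a_1)+k(a_2).
\]
Finally let $n\ge3$, and let $T\ge25$ be the ordinate of $\rho_n$. Wherever $\rho_n$ lies in the critical strip, $\Rea a_n\ge T^2$, $\Rea b_n\ge T^2/4$, $|{\rm Im}\,b_n|\le T/2$ and $|b_n|\le0.26\,T^2$. It follows that $k(b_n)>14/T^4$ and $|k(a_n)|<1.1/T^4$. So the sum in Step 3 is positive.\eop

\end{document}
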